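\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,euscript}

\newenvironment{roenumerate}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\dfn}{\textbf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fib}{Fib}

\newcommand{\cA}{\EuScript{A}}
\newcommand{\cD}{\EuScript{D}}
\newcommand{\cF}{\EuScript{F}}
\newcommand{\cH}{\EuScript{H}}
\newcommand{\cJ}{\EuScript{J}}
\newcommand{\cK}{\EuScript{K}}
\newcommand{\cL}{\EuScript{L}}
\newcommand{\cN}{\EuScript{N}}
\newcommand{\cQ}{\EuScript{Q}}
\newcommand{\cS}{\EuScript{S}}
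\newcommand{\cT}{\EuScript{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\Smash}{\wedge}
\newcommand{\iso}{\cong}
\newcommand{\y}{\mathrm{y}}

\begin{document}

\title{Truncated Models and Margolis's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Margolis conjectured that the stable homotopy category is determined
 by its finite objects.  This is known among categories that have a
 model.  We show that a truncated model, whose mapping spaces are
 $2$-types, is enough, and that $1$-types suffice to determine the
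 additive category.  The proof rests on a vanishing theorem for the
 cohomology of the $\infty$-category of finite spectra.  We also
 deduce that the homotopy category of finite spectra has centre
 $\pi_*S$ and that its only exact autoequivalences are the
 suspensions.  With no model of any kind, we reconstruct a subcategory
 that contains all countable torsion suspension spectra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about recovering the homotopy category $\cS$ of spectra
from its subcategory $\cF$ of finite spectra.  By a \dfn{Margolis
category} we mean a compactly generated triangulated category $\cT$
together with an exact equivalence between $\cF$ and the category of
small objects of $\cT$.  Margolis~\cite{ma:ssa}, who also assumed a
smash product, conjectured that any such $\cT$ is equivalent to $\cS$.
Christensen and Strickland~\cite{chst} showed that $\cT$ and $\cS$ are
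linear extensions of the same category by the same bimodule, which
leaves an extension problem.  We solve that problem whenever $\cT$
carries a small, fixed amount of homotopy coherence.  We have not been
able to extract this coherence from the axioms, so the conjecture in
its original form remains open.

In Section~\ref{se:models} we define an \dfn{$n$-model} for a
triangulated category.  Roughly, this is an enrichment in
$(n-1)$-types that has the expected homotopy groups and gives the
right threefold Toda brackets.  Section~\ref{se:coh} recalls the
cohomology of categories, and Section~\ref{se:encode} proves the
vanishing theorem on which our results about models depend.  We apply
it to finite spectra in Section~\ref{se:finite}, and to all spectra in
Section~\ref{se:mac}.  In Section~\ref{se:none} we see what can be
done with no model at all.

Here is a precise account of the results.  We write $\bS$ and $\bF$
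for the $\infty$-categories of spectra and of finite spectra, $S$ for
the sphere spectrum, and $h_n\bC$ for the result of replacing the
mapping spaces of an $\infty$-category $\bC$ by their $(n-1)$-types.
Thus $h_1\bS=\cS$.

\begin{thm}\label{th:main}
 Let $\cT$ be a Margolis category with an $n$-model $\bC$, where
 $2\le n\le\infty$.  Then the identification of finite objects extends
 to an equivalence $h_{n-1}\bS\simeq h_{n-1}\bC$.  Moreover:
 \begin{roenumerate}
  \item If $\cT$ has a $2$-model then $\cT\simeq\cS$ as additive
   categories.
  \item We have $\cT\simeq\cS$ as triangulated categories if and only
   if $\cT$ has a $3$-model.
  \item Suppose that $\cT$ is a monogenic Brown category in the sense
   of~\cite{chst}, whose smash product extends that of $\cF$ and lifts
   to a symmetric monoidal structure on $\bC$.  Then the equivalence
   can be taken to be symmetric monoidal.
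 \end{roenumerate}
\end{thm}

Earlier results of this kind need a complete model.  Schwede and
Shipley~\cite{scsh} proved the conjecture for homotopy categories of
stable model categories, and Schwede~\cite{sc} proved that $\cS$ has
only one such model.  Canonaco, Neeman and Stellari~\cite{cns} have
extended these results to other pairs of categories, again assuming
stable $\infty$-categorical enhancements.  There are triangulated
categories with no model~\cite{mss}, including some that are built
from truncated $A_\infty$ data~\cite{rivdb}.  The case $n=\infty$ of
Theorem~\ref{th:main} is the $\infty$-categorical form of Schwede's
theorem.  Our proof is independent of his, and uses no calculations in
the stable stems.

For finite spectra no coherence is lost.

\begin{thm}\label{th:finite}
 If $\bC$ is an $n$-model for $\cF$, where $2\le n\le\infty$, then the
 identity functor of $\cF$ lifts to an equivalence of $n$-models
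 $h_n\bF\simeq\bC$.
\end{thm}

The next statement makes no reference to models.

\begin{thm}\label{th:aut}
 Every exact autoequivalence of $\cF$ is isomorphic to $\Sigma^d$ for
 some $d\in\Z$.  Every natural transformation $\Sigma^q\ra 1$ of
 functors on $\cF$ is multiplication by a unique element of $\pi_qS$.
\end{thm}

Behind all of this is the following result.  We write $M_q$ for the
bimodule $(X,Y)\mapsto[\Sigma^qX,Y]$.

\begin{thm}\label{th:vanish-intro}
 We have $H^p(\bF;M_q\otimes\Zh)=0$ for all $p>0$ and all $q$.
\end{thm}

The proof encodes a whole coherent diagram of finite spectra as a
single finite spectrum, much as diagrams of modules are encoded as
single modules over a wild algebra.  Its one serious input is the
theorem of Margolis~\cite{ma:ems} and Lin~\cite{li} that
$[H\Z/p,W]_*=0$ for every finite spectrum $W$.

Our last result holds for every Margolis category.  Let $\cL(\cT)$ be
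the full subcategory of objects $Y$ such that $\pi_*Y$ is a countable
torsion group and $\cT(H\Z/p,Y)_*=0$ for all primes $p$.

\begin{thm}\label{th:none}
 For any Margolis category $\cT$ there is an exact equivalence
 $\cL(\cS)\simeq\cL(\cT)$ extending the identification of finite
 torsion spectra.
\end{thm}

Neeman~\cite{ne:det} reconstructs without models the spectra whose
total homotopy group is finitely generated.  There are no phantom maps
between those, whereas $\cL(\cS)$ contains many; see
Note~\ref{no:L}.

\section{Truncated models}\label{se:models}

Let $\bC$ be an additive $\infty$-category.  Its mapping spaces are
infinite loop spaces, and we take their homotopy groups at the zero
map.  Given $f\colon X\ra Y$, we write $\Fib(f,W)$ for the fibre of
$f^*\colon\Map(Y,W)\ra\Map(X,W)$, and
$\partial\colon\Omega\Map(X,W)\ra\Fib(f,W)$ for the connecting map.  A
map $g\colon Y\ra Z$ and a nullhomotopy $\alpha$ of $gf$ give a map
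\[ \kappa_\alpha\colon\Map(Z,W)\ra\Fib(f,W), \]
natural in $W$.  If $h\colon Z\ra W$ satisfies $hg\simeq0$, then the
\dfn{Toda bracket} $\langle h,g,f\rangle$ is the set of
$\xi\in\pi_1\Map(X,W)$ such that $\partial\xi=\kappa_\alpha(h)$ for
some $\alpha$.  It depends only on $h_2\bC$, and is a coset of
$h_*\pi_1\Map(X,Z)+f^*\pi_1\Map(Y,W)$.

\begin{defn}\label{de:model}
 Let $\cT$ be a triangulated category and let $2\le n\le\infty$.  An
 \dfn{$n$-model} for $\cT$ is an additive $\infty$-category $\bC$ with
 $(n-1)$-truncated mapping spaces, together with an identification
 $h_1\bC=\cT$ and classes $\sigma_X\in\pi_1\Map(X,\Sigma X)$, natural
 in $X\in\cT$, such that:
 \begin{roenumerate}
  \item The map $\Map(\Sigma X,W)\ra\Omega\Map(X,W)$ induced by
   $\sigma_X$ is an isomorphism on $\pi_k$ for $k\le n-2$.
  \item For each cofibre sequence $X\xra{f}Y\xra{g}Z\xra{h}\Sigma X$
   we have $\sigma_X\in\langle h,g,f\rangle$.
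 \end{roenumerate}
 An equivalence of $n$-models is required to preserve the classes
 $\sigma_X$.
\end{defn}

Condition~(i) gives natural isomorphisms
$\pi_k\Map(X,W)\iso\cT(\Sigma^kX,W)$ for $k\le n-1$.  A stable
$\infty$-category is an $\infty$-model for its homotopy category, and
if $\bC$ is an $n$-model then $h_m\bC$ is an $m$-model for
$2\le m\le n$.

\begin{note}
 A $2$-model amounts to a universal Toda bracket in the sense of Baues
 and Dreckmann~\cite{badr} that induces the given triangulation.
 Muro~\cite{mu} studies the obstructions to finding one.  For general
 $n$ the definition is close to the stable $n$-categories of
 Raptis~\cite{rap}.  The last statement of the next lemma is a form of
 a theorem of Heller~\cite{he}.
\end{note}

\begin{lemma}\label{le:cofibre}
 Let $\bC$ be an $n$-model for $\cT$, and let
 $X\xra{f}Y\xra{g}Z\xra{h}\Sigma X\xra{\Sigma f}\Sigma Y$ be a
 sequence that every functor $\cT(-,W)$ makes exact.  Suppose that
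 $\alpha$ is a nullhomotopy of $gf$ with
 $\kappa_\alpha(h)=\partial\sigma_X$.  Then $\kappa_\alpha$ is an
 isomorphism on $\pi_k$ for all $W$ and all $k\le n-2$, and $(f,g,h)$
 is a cofibre sequence.
\end{lemma}

\begin{proof}
 The two natural maps $\kappa_\alpha h^*$ and $\partial\sigma_X^*$
 from $\Map(\Sigma X,W)$ to $\Fib(f,W)$ agree on the identity of
 $\Sigma X$, so they are homotopic by the Yoneda lemma.  We therefore
 have a map from the exact sequence obtained by applying
 $\pi_k\Map(-,W)=\cT(-,\Sigma^{-k}W)$ to our five objects, to the
 homotopy exact sequence of the fibration defining $\Fib(f,W)$.  The
 first claim follows from condition~(i) and the five lemma.

 Now choose a cofibre sequence $X\xra{f}Y\xra{g'}Z'\xra{h'}\Sigma X$,
 with a nullhomotopy $\alpha'$ as provided by condition~(ii).  Both
 $Z$ and $Z'$ corepresent $\pi_0\Fib(f,-)$, so there is an isomorphism
 $v\colon Z'\ra Z$ with $\kappa_{\alpha'}v^*=\kappa_\alpha$ on
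 $\pi_0$.  Evaluating at $1_Z$ gives $vg'=g$.  Evaluating at $h$ gives
 $\kappa_{\alpha'}(hv)=\partial\sigma_X=\kappa_{\alpha'}(h')$, so
 $hv=h'$.
\end{proof}

\begin{cor}\label{co:exact}
 Let $\bC$ and $\bC'$ be $2$-models for $\cT$ and $\cT'$.  Any
 equivalence of $\infty$-categories $\Theta\colon\bC\ra\bC'$ induces
 an exact equivalence $\cT\ra\cT'$.
\end{cor}

\begin{proof}
 Both $\Theta\Sigma X$ and $\Sigma\Theta X$ corepresent
 $\pi_1\Map(\Theta X,-)$, so there is a natural isomorphism between
 them that carries $\Theta\sigma_X$ to $\sigma_{\Theta X}$.  The image
 of a cofibre sequence then satisfies the hypotheses of the lemma.
\end{proof}

\section{Cohomology of categories}\label{se:coh}

Let $K$ be a simplicial set with homotopy category $hK$.  A
\dfn{coefficient system} on $K$ is a functor $M$ from
$hK^{\mathrm{op}}\times hK$ to Abelian groups.  We write $H^*(K;M)$
for the cohomology of the complex
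\[ C^p(K;M)=\prod_{x\in K_p}M(x_0,x_p) \]
with the Hochschild differential.  For an ordinary category this is
the cohomology of Baues and Wirsching~\cite{bawi}.  Note that
$H^*(\bF;M)$ and $H^*(\cF;M)$ are different, although they agree in
degree zero.  We need the following standard facts;
see~\cite{dks,hnp} for the obstruction theory and~\cite{badr} for
(H4).

\begin{enumerate}
 \item[(H1)] Let $F$ and $G$ be functors from $K$ to an additive
  $\infty$-category.  The skeleta of $K$ give a Bousfield--Kan
  spectral sequence
  \[ H^p(K;\pi_q\Map(F-,G-))\Longrightarrow\pi_{q-p}\Nat(F,G). \]
  If the target is stable we may use mapping spectra instead.  If
  these have only a $\pi_0$, say $M$, then $H^p(K;M)=[F,\Sigma^pG]$.
 \item[(H2)] Let $M$ be a coefficient system on an $\infty$-category
  $\bE$, and let $E,E'\colon K\ra\bE$ be diagrams.  Any localisation
  $K'\ra K$ induces an isomorphism on cohomology with coefficients in
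  $E^*M$.  If $c\in H^p(\bE;M)$ and $a\colon E\ra E'$ is a natural
  map, then
  \[ a_*E^*c=a^*{E'}^*c\in H^p(K;M(E-,E'-)). \]
 \item[(H3)] If $\bC$ is additive and $k\ge1$, then a functor
  $K\ra h_k\bC$ lifts to $h_{k+1}\bC$ if and only if an obstruction in
  $H^{k+2}(K;\pi_k\Map)$ vanishes.
 \item[(H4)] Let $M$ be a biadditive coefficient system on $\cF$.
  The linear track extensions of $\cF$ by $M$ are classified by
  $H^3(\cF;M)$, naturally in $M$.  (These are the categories enriched
  in groupoids with homotopy category $\cF$, in which the automorphism
  group of each map $X\ra Y$ is compatibly identified with $M(X,Y)$.
  They are additive as $\infty$-categories.)
\end{enumerate}

Here (H2) follows from (H1): take $F,G\colon\bE\ra
\Fun(\bE^{\mathrm{op}},\bS)$ to be $Y\mapsto\Sigma^\infty_+\Map(-,Y)$
and $Y\mapsto HM(-,Y)$, so that $H^p(K;E^*M)=[FE,\Sigma^pGE]$.

In order to deal with smash products we work with $r\ge1$ variables.
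For $X\in\bF^r$ put $\mu X=X_1\Smash\dots\Smash X_r$, and define
\[ M_q(X,Y)=[\Sigma^q\mu X,\mu Y],\qquad \Mh_q=M_q\otimes\Zh. \]
Everything except Proposition~\ref{pr:monoidal} and
Theorem~\ref{th:main}(iii) uses only the case $r=1$.  We start with
rational coefficients.

\begin{lemma}\label{le:rational}
 Let $A$ be a rational vector space.  Then $H^p(\bF^r;M_q\otimes A)=0$
 unless $p=2q$, and $H^*(\cF;M_1\otimes A)=0$.
\end{lemma}

\begin{proof}
 For $a\in\Z^r$ write $|a|=\sum a_i$, and put
 $L_a(X)=\Q\otimes\bigotimes_i\pi_{a_i}X_i$ and
 $B_a(Y)=\pi_{|a|+q}(\mu Y)\otimes A$.  Then
 $M_q(X,Y)\otimes A=\prod_a\Hom(L_aX,B_aY)$, so (H1) gives
 \[ H^p(\bF^r;M_q\otimes A)=\prod_a[HL_a,\Sigma^pHB_a]. \]
 We use the additive Yoneda lemma~\cite[\S C.1.5]{lu:sag}: if $B$ is
 an additive functor from an additive $\infty$-category to $\bS$, then
 the spectrum of maps to $B$ from the connective mapping spectrum
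 functor of an object $W$ is $B(W)$.  For $W=S^j\in\bF$ this functor
 is $T_jX=\tau_{\ge0}\Sigma^{-j}X$, and there is a cofibre sequence
 $T_j\ra H\pi_j\ra\Sigma^2T_{j+1}$.  Rationally, $HL_a$ therefore has
 a finite filtration with quotients
 $\Sigma^{2|e|}T_{a_1+e_1}X_1\Smash\dots\Smash T_{a_r+e_r}X_r$, for
 $e\in\{0,1\}^r$.  The spectrum of maps from such a quotient to $HB_a$
 is $\Sigma^{-2|e|}HB_a(S^{a_1+e_1},\dots,S^{a_r+e_r})$, which is zero
 unless $|e|=q$.  This proves the first claim.

 Over $\cF$ the functor $H\pi_a$ is itself the mapping spectrum
 functor of $S^a$, and $B_a(S^a)=0$ when $q=1$.  This proves the
 second.
\end{proof}

\section{Encoding diagrams as objects}\label{se:encode}

Let $\cQ$ be the thick subcategory of spectra $Q$ such that
$H\Z\Smash Q=0$ and $\pi_iQ=0$ for $i\gg0$.  We write $IX$ for the
Brown--Comenetz dual of $X$, and $DX=F(X,S)$.

\begin{lemma}
 If $W$ is finite then $IW\in\cQ$.
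\end{lemma}

\begin{proof}
 It is enough to treat $IS$, which is bounded above and rationally
 trivial.  The Pontrjagin dual of $\pi_*(H\Z/p\Smash IS)$ is
 $[H\Z/p,I^2S]_*$.  The cofibre of $S\ra I^2S$ is rational, so this
 group is $[H\Z/p,S]_*$, which vanishes by~\cite{ma:ems,li}.
\end{proof}

Let $C=[1]^d$ be a cube, regarded as a poset with least element $0$,
and let $V\colon C^{\mathrm{op}}\ra\bF$ be a diagram with $V_0=S$.
There is an adjunction
\[ \Phi_V\colon\Fun(C,\bS)\rightleftarrows\bS\colon\Psi_V,\qquad
   \Phi_VG=\int^{k}G_k\Smash V_k,\qquad(\Psi_VY)_k=F(V_k,Y). \]
The functor $\Phi_V$ takes diagrams of finite spectra to finite
spectra.  If $\Delta X$ denotes the constant diagram, then
$\Phi_V\Delta X=X\Smash V_0=X$.  The next result says that $V$ can be
chosen so that, as far as $Q$ can tell, $\Phi_V$ is split injective on
morphisms.

\begin{prop}\label{pr:encode}
 Let $Q\in\cQ$ and let $u\colon S\ra Q$ be a map.  There is a diagram
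 $V$, which is an external smash product of $d$ diagrams of the form
 $S\leftarrow U$, and a natural map
 $\rho\colon\Psi_V\Phi_VG\ra G\Smash Q$ whose composite with the unit
 of the adjunction is $1\Smash u$.
\end{prop}

\begin{proof}
 Colimit-preserving endofunctors of $\Fun(C,\bS)$ correspond to
 kernels $C\times C^{\mathrm{op}}\ra\bS$.  The identity has the kernel
 $A_C$, where $A_C(l,k)$ is $S$ if $k\le l$ and is zero otherwise.
 The functor $\Psi_V\Phi_V$ has the kernel $B_V(l,k)=F(V_l,V_k)$.  We
 must extend $1\Smash u\colon A_C\ra A_C\Smash Q$ over the unit
 $A_C\ra B_V$.

 Suppose first that $d=1$, so that $V$ is a map $g\colon U\ra S$.
 Kernels are then squares, with initial vertex $(0,1)$ and terminal
 vertex $(1,0)$.  We have $B_V(0,1)=U$ and $B_V(1,0)=DU$.  The kernel
 $A_C\Smash Q$ is the fibre of the map from the constant square $Q$ to
 the square that has $Q$ at the initial vertex and zero elsewhere.  It
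 follows that
 \[ \Map(B_V,A_C\Smash Q)=
     \text{fibre}\bigl(\Map(DU,Q)\ra\Map(U,Q)\bigr), \]
 and in the same way that $\Map(A_C,A_C\Smash Q)=\Map(S,Q)$.  Choose
 $N$ with $\pi_iQ=0$ for $i\ge N$.  If $U$ has no cells below
 dimension $N$ then $\Map(U,Q)$ is contractible.  In that case we need
 only extend $u$ over $Dg\colon S\ra DU$, or equivalently lift it
 along $g\Smash1\colon U\Smash Q\ra Q$.

 Now $\tau_{<N}S$ is built from finitely many $H\Z$-modules, so
 $(\tau_{<N}S)\Smash Q=0$ and $(\tau_{\ge N}S)\Smash Q\ra Q$ is an
 equivalence.  Give $\tau_{\ge N}S$ a cell structure with no cells
 below dimension $N$.  Then $u$ lifts to $U\Smash Q$ for some finite
 subcomplex $U$, as required.

 For $d>1$ write $C=[1]\times C'$, and choose $V^1$ and $\rho^1$ for
 the first factor as above.  Let $Q'$ be the spectrum of maps
 $B_{V^1}\ra A_{[1]}\Smash Q$.  It is the fibre of a map
 $U\Smash Q\ra DU\Smash Q$, so it lies in $\cQ$, and $\rho^1$ is a map
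 $u'\colon S\ra Q'$.  By induction we can choose $V'$ and $\rho'$ for
 $C'$ and $u'$.  Put $V=V^1\boxtimes V'$, and let $\rho$ be the
 composite
 \[ B_{V^1}\boxtimes B_{V'}\xra{1\boxtimes\rho'}
    (B_{V^1}\Smash Q')\boxtimes A_{C'}\xra{\text{ev}\boxtimes1}
    (A_{[1]}\Smash Q)\boxtimes A_{C'}. \]
 Its restriction to $B_{V^1}\boxtimes A_{C'}$ is $\rho^1\boxtimes1$,
 so its restriction to $A_C$ is $1\Smash u$.
\end{proof}

We can now prove the vanishing theorem, of which
Theorem~\ref{th:vanish-intro} is a special case.

\begin{thm}\label{th:vanish}
 We have $H^p(\bF^r;\Mh_q)=0$ for $p>0$.  Evaluation at $(S,\dots,S)$
 gives an isomorphism $H^0(\bF^r;\Mh_q)\iso\pi_qS\otimes\Zh$.
\end{thm}

\begin{proof}
 Let $c\in H^p(\bF^r;\Mh_q)$.  We first pass to finite coefficients.
 Write $IS$ as the telescope of a sequence of finite torsion spectra
 $W_i$.  The maps $W_i\ra IS$ correspond to compatible maps
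 $u_i\colon S\ra Q_i=IW_i$.  For finite $Z$, the group
 $\pi_0(Z\Smash Q_i)$ is finite and dual to $\pi_0(DZ\Smash W_i)$.
 The inverse limit of these groups is thus the dual of $\pi_0IZ$,
 which is $\pi_0Z\otimes\Zh$.  So if we put
 $M^Q(X,Y)=[\Sigma^q\mu X,\mu Y\Smash Q]$, we have
 $\Mh_q=\varprojlim_iM^{Q_i}$.

 Next we transfer $c$ to a category of diagrams.  Fix
 $(Q,u)=(Q_i,u_i)$ and a cube $C$, and put $\bD=\Fun(C,\bF)^r$.  For
 $G\in\bD$ let $\mu G\in\Fun(C^r,\bF)$ be the external smash product
 of its components, and put
 \[ N(G,G')=[\Sigma^q\mu G,\mu G'\Smash Q]. \]
 These are finite groups.  Apply Proposition~\ref{pr:encode} to the
 cube $C^r$.  The resulting diagram has the form
 $V=V^1\boxtimes\dots\boxtimes V^r$, and the functors $\Phi_{V^j}$
 together give a functor $\Phi\colon\bD\ra\bF^r$ with
 $\mu\Phi=\Phi_V\mu$.  We obtain a map of coefficient systems
 \[ M_q(\Phi G,\Phi G')=[\Sigma^q\mu G,\Psi_V\Phi_V\mu G']
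     \xra{\rho_*}N(G,G'), \]
 which extends over $\Mh_q$ because its target is finite.  Put
 \[ c'=\rho_*\Phi^*c\in H^p(\bD;N). \]
 Cubes are contractible, so $N(\Delta X,\Delta Y)=M^Q(X,Y)$.  Each
 $f\in M_q(X,Y)$ is equal to $\Phi_V\Delta f$, so $\rho_*$ sends it to
 $f\Smash u$.  Therefore
 \begin{equation}\label{eq:const}
  \Delta^*c'=u_*c.
 \end{equation}

 Suppose that $p>0$.  We claim that $E^*u_*c=0$ for each diagram
 $E\colon C\ra\bF^r$.  Regard $E$ as an object of $\bD$, and define
 $G\colon C\ra\bD$ by $G_k(j)=E_{\inf(j,k)}$.  Thus $G_k$ is the left
 Kan extension of the restriction of $E$ to $\{j\mid j\le k\}$, and
 there are maps
 \[ E\xleftarrow{\;a\;}G_k\xra{\;b\;}\Delta E_k, \]
 natural in $k$.  When $k\le l$, the map $G_l\ra E$ is an equivalence
 over $\{j\mid j\le k\}$, so $a_*\colon N(G_k,G_l)\ra N(G_k,E)$ is an
 isomorphism.  Only such pairs $k\le l$ occur in the cochain complex
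 of $C$, so $a_*$ is an isomorphism on cohomology.  The constant
 functor $k\mapsto E$ factors through a point, so it pulls $c'$ back
 to zero.  By (H2) we have $a_*G^*c'=0$, and hence $G^*c'=0$.  A second
 application of (H2), together with~\eqref{eq:const}, gives
 \[ b^*E^*u_*c=b_*G^*c'=0. \]
 But $b^*\colon N(\Delta E_k,\Delta E_l)\ra N(G_k,\Delta E_l)$ is an
 isomorphism, because the colimit of $\mu G_k$ is $\mu E_k$.  This
 proves the claim.

 Any finite poset $P$ is a full subposet of a cube, and any diagram
 $P\ra\bF^r$ is the restriction of its left Kan extension to that
 cube.  Thus $u_*c$ vanishes on all diagrams indexed by finite posets.
 Every finite simplicial set is a localisation of a finite
 poset~\cite[Tag 02MU]{lu:ker}, so by (H2) the class $u_*c$ vanishes
 on every finite simplicial subset $K$ of $\bF^r$.  Finally,
 $C^*(\bF^r;\Mh_q)$ is the filtered inverse limit of the complexes
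 $C^*(K;M^{Q_i})$.  These consist of finite groups, so the limit
 commutes with cohomology, and $c=0$.

 Now suppose that $p=0$, so that $c$ and $c'$ are natural families of
 elements $c_X$ and $c'_G$.  Write $T=(S^m,\dots,S^m)$, and assume for
 the moment that $c_T=0$.  Let $X_j=\Sigma^m\Sigma^\infty_+|P_j|$ for
 some finite posets $P_1,\dots,P_r$, which we embed as full subposets
 of a cube $C$.  Let $G\in\bD$ have as its $j$'th component the left
 Kan extension of the constant diagram $S^m$ on $P_j$.  There are maps
 $\Delta T\leftarrow G\ra\Delta X$, and as before these induce
 isomorphisms $N(G,G)\iso N(G,\Delta T)$ and
 $N(\Delta X,\Delta X)\iso N(G,\Delta X)$.  As $c'_{\Delta T}=0$,
 naturality gives $c'_G=0$ and then $u_*c_X=c'_{\Delta X}=0$.  This
 holds for each $u_i$, so $c$ vanishes at $X$, and thus at all
 retracts of $X$.

 Given any $Y\in\bF^r$, we can choose $m\ll0$ so that both $Y$ and
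 $(S,\dots,S)$ are retracts of objects $X$ of this form.  For a
 general class $c$, the element $c_T$ is multiplication by some
 $t\in\pi_qS\otimes\Zh$.  Applying the last paragraph to $c-t$, we see
 that $t$ is the value of $c$ at $(S,\dots,S)$ and that $c_Y$ is
 multiplication by $t$.
\end{proof}

\begin{cor}\label{co:integral}
 We have $H^0(\bF^r;M_q)=\pi_qS$.  If $p>0$ and $p\ne2q+1$ then
 $H^p(\bF^r;M_q)=0$.
\end{cor}

\begin{proof}
 The groups $M_q(X,Y)$ are finitely generated, so there is a short
 exact sequence $M_q\ra\Mh_q\ra M_q\otimes\Zh/\Z$.  As $\Zh/\Z$ is a
 rational vector space, the claims follow from the theorem and
 Lemma~\ref{le:rational}.
\end{proof}

\section{Models for finite spectra}\label{se:finite}

Corollary~\ref{co:integral} disposes of all the obstruction groups in
(H3) except the first.  For that one we must use the triangulation.
Let $\theta\in H^3(\cF;M_1)$ be the class of the linear track
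extension $h_2\bF$.  By Lemma~\ref{le:rational} we have
$H^3(\cF;M_1)=H^3(\cF;\Mh_1)$, so this group is a module over $\Zh$.

\begin{prop}\label{pr:toda}
 The module $H^3(\cF;M_1)$ is freely generated by $\theta$.  The class
 of any $2$-model for $\cF$ is equal to $\theta$.
\end{prop}

\begin{proof}
 Let $\bT$ be a linear track extension of $\cF$ by $\Mh_1$, with class
 $\theta'$.  As $H^3(\bF;\Mh_1)=0$, the functor $\bF\ra\cF$ lifts to
 $\bT$, giving $\Lambda\colon h_2\bF\ra\bT$.  On the automorphisms of
 a map $f\colon X\ra Y$ this induces a homomorphism
 $\lambda_f\colon M_1(X,Y)\ra\Mh_1(X,Y)$, and these homomorphisms are
 compatible with composition.  If we restrict $\lambda_{(0,f)}(x,x)$
 along the two inclusions and the diagonal $X\ra X\vee X$, we find
 that $\lambda_f(2x)=\lambda_0(x)+\lambda_f(x)$.  So
 $\lambda_f=\lambda_0$, and we have a map of bimodules $M_1\ra\Mh_1$.
 By the Yoneda lemma and Theorem~\ref{th:vanish}, it is multiplication
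 by an element $\lambda\in H^0(\cF;\Mh_0)=\Zh$.  Thus
 $\theta'=\lambda\theta$.

 For $m>0$, consider the Toda bracket in $\bT$ of the sequence
 $S\xra{m}S\ra S/m\ra S^1$.  As $\pi_1(S/m)$ is finite, this is a
 coset of $m\Zh$ in $\Mh_1(S,S^1)=\Zh$.  The bracket in $h_2\bF$
 contains $1$, so the bracket in $\bT$ is $\lambda+m\Zh$.  This shows
 that $\theta'$ determines $\lambda$.  If $\theta'$ comes from a
 $2$-model then all these brackets contain $1$, so $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
 By Proposition~\ref{pr:toda} and (H4), there is an equivalence
 $h_2\bF\ra h_2\bC$ over $\cF$ that induces the identity on $M_1$, and
 so preserves the classes $\sigma_X$.  For $k\ge2$ we have
 $k+2\ne2k+1$, so $H^{k+2}(\bF;M_k)=0$.  Using (H3) we can therefore
 lift the functor $\bF\ra h_2\bC$ through each stage of the tower
 $\{h_k\bC\}$, and obtain $\Theta\colon\bF\ra\bC$.  This is bijective
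 on $\pi_0$ of mapping spaces, and commutes with the maps
 $\Map(\Sigma X,W)\ra\Omega\Map(X,W)$.  By induction it is bijective
 on $\pi_k$ for all $k\le n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:aut}]
 The second statement is part of Corollary~\ref{co:integral}.  An
 exact autoequivalence of $\cF$ gives a second way to regard $\bF$ as
 an $\infty$-model for $\cF$, so by Theorem~\ref{th:finite} it lifts
 to an autoequivalence $\Theta$ of $\bF$.  Any exact endofunctor of
 $\bF$ is given by smashing with its value on $S$.  Here that value is
 invertible, and so is a sphere.
\end{proof}

\begin{prop}\label{pr:monoidal}
 Suppose that the smash product of $\cF$ lifts to a symmetric monoidal
 structure on the $n$-model $\bC$.  Then the functor
 $\Theta\colon\bF\ra\bC$ of Theorem~\ref{th:finite} can be made
 symmetric monoidal.
\end{prop}

\begin{proof}
 Lax symmetric monoidal functors are the commutative algebras in the
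 Day convolution $\infty$-operad $\Fun(\bF,\bC)$;
 see~\cite[\S2.2.6]{lu:ha}.  The space of $r$-ary operations on
 $\Theta$ in this operad is the space of natural maps
 \[ \Theta X_1\Smash\dots\Smash\Theta X_r\ra\Theta(\mu X). \]
 We compute this by (H1).  The coefficients are the systems $M_q$ with
 $0\le q\le n-1$.  Corollary~\ref{co:integral} says that
 $H^0(\bF^r;M_q)=\pi_qS$, and that $H^p(\bF^r;M_q)=0$ when $q\ge1$ and
 $0<p\le q+1$.  Evaluation at $(S,\dots,S)$ is therefore an
 equivalence from this space to $\Map_\bC(S,S)$; for $r=0$ the same
 statement is trivial.  Thus evaluation at $S$ identifies the full
 suboperad on $\Theta$ with the full suboperad on the unit of $\bC$,
 and the commutative algebra structure of the unit lifts to $\Theta$.
 The resulting structure maps induce natural endomorphisms of $\mu$ on
 $\cF^r$ that are the identity at $(S,\dots,S)$.  They are therefore
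 the identity everywhere, and in particular are equivalences.
\end{proof}

\section{Margolis's conjecture}\label{se:mac}

Let $\cT$ be a Margolis category, and identify $\cF$ with its
subcategory of small objects.  Let $\cA$ be the category of additive
functors from $\cF^{\mathrm{op}}$ to Abelian groups, let $\cH$ be the
subcategory of exact functors, and define $\y\colon\cT\ra\cH$ by
$\y X=\cT(-,X)$.  A map $f$ is \dfn{phantom} if $\y f=0$.  We call an
object \dfn{projective} if it is a retract of a wedge of finite
spectra.  As $\cF$ has a countable skeleton, we have the following
result of Neeman~\cite{ne:tba} and Christensen and
Strickland~\cite{chst}.  No smash product is needed for it; see
also~\cite{be}.

\begin{prop}\label{pr:known}
 The functor $\y\colon\cT\ra\cH$ is full and essentially surjective,
 and the group of phantom maps $X\ra Y$ is
 $\Ext_\cA(\y\Sigma X,\y Y)$.  Each $X$ lies in a cofibre sequence
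 $P_1\ra P_0\ra X\ra\Sigma P_1$, where $P_0$ and $P_1$ are projective
 and the last map is phantom. \qed
\end{prop}

To prove the main theorem we embed $\cS$ and $\cT$ in a common
category of truncated presheaves.  This device comes from
Goerss--Hopkins obstruction theory, in the form used by Patchkoria and
Pstr\k{a}gowski~\cite{paps}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
 The finite objects of $\bC$ form an $n$-model for $\cF$, so
 Theorem~\ref{th:finite} gives a functor $\Theta\colon\bF\ra\bC$ that
 identifies them with $h_n\bF$.  Let $\bP$ be the $\infty$-category of
 additive functors from $\bF^{\mathrm{op}}$ to connective
 $(n-1)$-truncated spectra.  Define
 \[ \nu\colon\bC\ra\bP,\qquad(\nu Y)(W)=\Map(\Theta W,Y), \]
 so that $\pi_k(\nu Y)(W)=\cT(\Sigma^kW,Y)$ for $0\le k\le n-1$.

 If $W$ is finite then $\nu W$ is the truncation of the functor
 represented by $W$, so $\Map(W,Y)\ra\Map(\nu W,\nu Y)$ is an
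 equivalence for all $Y$.  By looking at homotopy groups we see that
 coproducts in $\cT$ are coproducts in $\bC$, and that $\nu$ preserves
 them.  Thus $\Map(P,Y)\simeq\Map(\nu P,\nu Y)$ for all projective
 $P$.  As idempotents split in $\cT$, the objects $\nu P$ are exactly
 the retracts of sums of truncated representable functors.  We call
 these projective as well.

 Given any $X$, choose a cofibre sequence $P_1\xra{f}P_0\ra X$ as in
 Proposition~\ref{pr:known}, and a nullhomotopy $\alpha$ as provided
 by Definition~\ref{de:model}(ii).  The sequence
 $\nu P_1\ra\nu P_0\ra\nu X$ is short exact on every homotopy group,
 so $\nu\alpha$ makes it a cofibre sequence in $\bP$.  It follows that
 $\Map(\nu X,\nu Y)\simeq\Fib(f,Y)$, and this equivalence identifies
 $\nu\colon\Map(X,Y)\ra\Map(\nu X,\nu Y)$ with $\kappa_\alpha$.  By
 Lemma~\ref{le:cofibre}, the functor
 \[ \nu\colon h_{n-1}\bC\ra h_{n-1}\bP \]
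 is full and faithful.

 We have just seen that each $\nu X$ is the cofibre of a map of
 projectives that is injective on $\pi_0$.  Conversely, any such map
 is $\nu f$ for some $f$ with $\y f$ monic, and its cofibre is then
 $\nu$ of the cofibre of $f$ in $\cT$.  This describes the essential
 image of $\nu$ without reference to $\bC$.  The whole argument
 applies equally to the $n$-model $h_n\bS$ for $\cS$, so we obtain an
 equivalence $h_{n-1}\bS\simeq h_{n-1}\bC$ extending $\Theta$.

 Part~(i) is the case $n=2$.  When $n=3$ we have an equivalence
 $h_2\bS\simeq h_2\bC$, and Corollary~\ref{co:exact} shows that the
 induced equivalence $\cS\simeq\cT$ is exact.  The converse in~(ii)
 holds because $h_3\bS$ is a $3$-model.

 For~(iii), we make $\Theta$ symmetric monoidal using
 Proposition~\ref{pr:monoidal}.  Day convolution gives $\bP$ a
 symmetric monoidal structure which preserves colimits in each
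 variable and makes the truncated Yoneda functor symmetric monoidal.
 The functor $\nu$ is then lax symmetric monoidal, it preserves the
 unit, and the map $\nu X\otimes\nu Y\ra\nu(X\Smash Y)$ is an
 equivalence for finite $X$ and $Y$.  As functors of either variable,
 both sides preserve coproducts.  Both also take the sequences
 $P_1\ra P_0\ra X$ above to cofibre sequences; for the right hand side
 this is because the smash product of a phantom map with any object is
 phantom~\cite[Proposition~4.1]{chst}.  So the map is an equivalence
 for all $X$ and $Y$.  Thus $h_{n-1}\bS$ and $h_{n-1}\bC$ are
 equivalent to the same symmetric monoidal subcategory of
 $h_{n-1}\bP$.
\end{proof}

\begin{note}
 One might try to remove the hypothesis on $\cT$ by extending
 Theorem~\ref{th:vanish} from $\bF$ to $\bS$.  Our argument does not
 do this.  It sees an object $Y$ only through the spectra $Y\Smash Q$
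 with $Q\in\cQ$, and these all vanish when $Y=H\Z/p$.
\end{note}

\section{Categories without a model}\label{se:none}

In this section $\cT$ is an arbitrary Margolis category.  We call an
object \dfn{countable} or \dfn{torsion} if its homotopy groups are.
If $X$ is countable and torsion then $\y X$ is the colimit of a
sequence $\y X_0\ra\y X_1\ra\cdots$ with each $X_i$ a finite torsion
spectrum, and $X$ is the telescope of any such sequence.  Let
$\cJ(\cT)$ be the thick subcategory of objects whose homotopy groups
are all finite and vanish in sufficiently low degrees.

\begin{lemma}\label{le:J}
 There is an exact equivalence $\cJ(\cS)\simeq\cJ(\cT)$ that commutes
 with $\y$.
\end{lemma}

\begin{proof}
 The phantom maps between two objects of $\cJ(\cT)$ form the
 $\varprojlim^1$ of a tower of finite groups, and so vanish.  Thus
 $\y$ identifies $\cJ(\cT)$, compatibly with $\Sigma$, with a full
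 subcategory of $\cH$ that does not depend on $\cT$.  We must show
 that the cofibre sequences do not depend on $\cT$ either.

 Given a map $f\colon X\ra Y$ in this subcategory, write it as the
 colimit in $\cA$ of a sequence of maps $f_i\colon X_i\ra Y_i$ of
 finite spectra.  Choose cofibres $Z_i$ of the $f_i$, and maps
 $Z_i\ra Z_{i+1}$ that complete maps of cofibre sequences.  All of
 this takes place in $\cF$.  Now let $Z$ be the cofibre of $f$ in
 $\cT$.  The maps $Z_i\ra Z$ that complete $X_i\ra X$ and $Y_i\ra Y$
 to a map of cofibre sequences form a finite nonempty set.  These sets
 form a tower, so we can choose a compatible family.  The resulting
 map $\varinjlim\y Z_i\ra\y Z$ is an isomorphism by the five lemma.
 So the cofibre sequence of $f$ is isomorphic to the colimit of those
 of the $f_i$.
\end{proof}

We write $\cJ$ for this common category.  It inherits Postnikov
sections and the objects $H\Z/p$ from $\cS$, which gives a meaning to
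the category $\cL=\cL(\cT)$ of the introduction.  We call an object of
$\cJ$ \dfn{bounded} if it has finitely many nonzero homotopy groups.
Let $\cN$ be the thick subcategory of countable objects $D$ such that
$\cT(D,Y)=0$ for all $Y\in\cL$, and put $\cD=\cN\cap\cJ$.  Note that
$\cN$ contains all countable wedges of bounded objects.  By
Proposition~\ref{pr:known}, the vanishing of $\cT(D,Y)$ depends only
on $\y D$ and $\y Y$.  Thus $\cD$ is independent of $\cT$, as is the
class of functors $\y Y$ with $Y\in\cL$.

Let $X$ be the telescope of a sequence of finite torsion spectra
$X_i$, and choose integers $N_0<N_1<\cdots$.  Define $J$ by the
cofibre sequence
\[ \bigvee_i\tau_{\ge N_{i+1}}X_i\xra{1-\text{shift}}
   \bigvee_i\tau_{\ge N_i}X_i\ra J. \]
This sequence lies in $\cJ$, and by Lemma~\ref{le:J} it depends only
on the sequences $\{X_i\}$ and $\{N_i\}$, and not on $\cT$.  The
$3\times3$ lemma gives a map from it to the sequence defining the
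telescope, whose third component $\pi\colon J\ra X$ has the following
properties.
\begin{roenumerate}
 \item The cofibre $C$ of $\pi$ lies in a cofibre sequence
  $C'\ra C\ra C''$, where $C'$ and $C''$ are countable wedges of
  bounded objects.  In particular, $C\in\cN$.
 \item The composite $J\ra X\ra\Sigma\bigvee X_i$ factors through
  $\Sigma\bigvee\tau_{\ge N_{i+1}}X_i$.
\end{roenumerate}
We call $J$ a \dfn{cover} of $X$.

\begin{lemma}\label{le:kill}
 Let $X\in\cJ$, and let $\phi\colon X\ra\bigvee_mC_m$ be a map to a
 countable wedge of bounded objects.  Then there is a map $X'\ra X$
 with cofibre in $\cD$ whose composite with $\phi$ is zero.
\end{lemma}

\begin{proof}
 By attaching Moore spectra, write $X$ as the telescope of finite
 torsion spectra $X_i$, with $X_0=0$, in such a way that the
 connectivity of the cofibre $X/X_i$ tends to infinity.  For each $i$,
 almost all of the components $\phi_m\colon X\ra C_m$ vanish on $X_i$.
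 We can thus choose integers $i(m)$ tending to infinity such that
 $\phi_m$ factors through $X/X_{i(m)}$, and hence through a bounded
 Postnikov section $D_m$ of $X/X_{i(m)}$.  The connectivity of $D_m$
 tends to infinity, so $D=\bigvee D_m=\prod D_m$ lies in $\cD$.  The
 composite $X\ra D\ra\bigvee C_m$ has the same components as $\phi$,
 so it differs from $\phi$ by a phantom map.  After replacing $X$ by
 the fibre of $X\ra D$, we may therefore assume that $\phi$ is
 phantom.

 In that case $\phi$ factors through a map
 $\chi\colon\Sigma\bigvee X_i\ra\bigvee C_m$.  The restriction of
 $\chi$ to $\Sigma X_i$ factors through a finite subwedge, so it
 vanishes on $\Sigma\tau_{\ge N_{i+1}}X_i$ if $N_{i+1}$ is large
 enough.  By~(ii), we can take $X'$ to be the corresponding cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:none}]
 Let $\cK$ be the triangulated subcategory of the Verdier quotient
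 $\cJ/\cD$ generated by the covers of objects of $\cL$.  This does not
 depend on $\cT$, so it will be enough to give an exact equivalence
 $\cK\simeq\cL$.  Let $\cT_\omega$ be the category of countable
 objects, and consider the exact functors
 \[ \cK\ra\cT_\omega/\cN\leftarrow\cL. \]
 The second is full and faithful, by the definition of $\cN$.

 Let $J\ra Y$ be a cover of an object $Y\in\cL$, with cofibre $C$, and
 let $X\in\cJ$.  We take colimits over the maps $X'\ra X$ with cofibre
 in $\cD$.  By~(i) and two applications of Lemma~\ref{le:kill}, we
 have $\varinjlim\cT(X',\Sigma^kC)=0$ for all $k$.  It follows that
 \[ (\cJ/\cD)(X,J)=\varinjlim\cT(X',J)=\varinjlim\cT(X',Y)
    =\cT(X,Y)=(\cT_\omega/\cN)(X,J). \]
 By the five lemma, the outer groups agree for all $J\in\cK$.  So the
 first functor is also full and faithful.  Each object of $\cL$
 becomes isomorphic to its covers in $\cT_\omega/\cN$, so the two
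 functors have the same essential image.

 Finally, a finite torsion spectrum $W$ lies in $\cL$
 by~\cite{ma:ems,li}.  It also lies in $\cJ$, and is isomorphic to its
 covers in $\cJ/\cD$.  Thus $W\in\cK$, and our equivalence is the
 identity on the subcategory of such $W$.
\end{proof}

\begin{note}\label{no:L}
 Suspension spectra are harmonic~\cite{hora} and $H\Z/p$ is
 dissonant~\cite{rav}, so $\cL(\cS)$ contains all countable torsion
 suspension spectra.  In particular it contains the Moore spectrum
 $SA$ of any countable torsion group $A$.  We have
 $[\Sigma^{-1}SA,SB]=\Ext(A,B)$, and the pure extensions correspond to
 phantom maps.  By~\cite[Section~6]{chst} there are nonzero pure
 extensions when $A=\Z/p^\infty$ and $B=\bigoplus_k\Z/p^k$.  So
 Theorem~\ref{th:none} solves the extension problem, for every
 Margolis category, on a subcategory where the phantom ideal is not
 zero.
\end{note}

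\begin{thebibliography}{99}

\bibitem{badr} H.-J. Baues and W. Dreckmann, \emph{The cohomology of
 homotopy categories and the general linear group}, $K$-Theory
 \textbf{3} (1989), 307--338.

\bibitem{bawi} H.-J. Baues and G. Wirsching, \emph{Cohomology of small
 categories}, J. Pure Appl. Algebra \textbf{38} (1985), 187--211.

\bibitem{be} A. Beligiannis, \emph{Relative homological algebra and
 purity in triangulated categories}, J. Algebra \textbf{227} (2000),
 268--361.

\bibitem{cns} A. Canonaco, A. Neeman and P. Stellari, \emph{Metrics on
 triangulated categories and their enhancements}, arXiv:2607.12865.

\bibitem{chst} J. D. Christensen and N. P. Strickland, \emph{Phantom
 maps and homology theories}, Topology \textbf{37} (1998), 339--364.

\bibitem{dks} W. G. Dwyer, D. M. Kan and J. H. Smith, \emph{An
 obstruction theory for simplicial categories}, Indag. Math.
 \textbf{48} (1986), 153--161.

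\bibitem{hnp} Y. Harpaz, J. Nuiten and M. Prasma, \emph{The abstract
 cotangent complex and Quillen cohomology of enriched categories},
 J. Topol. \textbf{11} (2018), 752--798.

\bibitem{he} A. Heller, \emph{Stable homotopy categories}, Bull. Amer.
 Math. Soc. \textbf{74} (1968), 28--63.

\bibitem{hora} M. J. Hopkins and D. C. Ravenel, \emph{Suspension
 spectra are harmonic}, Bol. Soc. Mat. Mexicana \textbf{37} (1992),
 271--280.

\bibitem{li} T. Y. Lin, \emph{Duality and Eilenberg--Mac\,Lane
 spectra}, Proc. Amer. Math. Soc. \textbf{56} (1976), 291--299.

\bibitem{lu:ha} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem{lu:sag} J. Lurie, \emph{Spectral Algebraic Geometry}, 2018.

\bibitem{lu:ker} J. Lurie, \emph{Kerodon}, \texttt{https://kerodon.net}.

\bibitem{ma:ems} H. R. Margolis, \emph{Eilenberg--Mac\,Lane spectra},
 Proc. Amer. Math. Soc. \textbf{43} (1974), 409--415.

\bibitem{ma:ssa} H. R. Margolis, \emph{Spectra and the Steenrod
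 Algebra}, North-Holland, 1983.

\bibitem{mu} F. Muro, \emph{The first obstructions to enhancing a
 triangulated category}, arXiv:1803.02464.

\bibitem{mss} F. Muro, S. Schwede and N. Strickland, \emph{Triangulated
 categories without models}, Invent. Math. \textbf{170} (2007),
 231--241.

\bibitem{ne:tba} A. Neeman, \emph{On a theorem of Brown and Adams},
 Topology \textbf{36} (1997), 619--645.

\bibitem{ne:det} A. Neeman, \emph{The categories $\mathcal{T}^c$ and
 $\mathcal{T}^b_c$ determine each other}, arXiv:1806.06471.

\bibitem{paps} I. Patchkoria and P. Pstr\k{a}gowski, \emph{Adams
 spectral sequences and Franke's algebraicity conjecture},
 arXiv:2110.03669.

\bibitem{rap} G. Raptis, \emph{Higher homotopy categories, higher
 derivators, and $K$-theory}, Forum Math. Sigma \textbf{10} (2022).

\bibitem{rav} D. C. Ravenel, \emph{Localization with respect to certain
 periodic homology theories}, Amer. J. Math. \textbf{106} (1984),
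 351--414.

\bibitem{rivdb} A. Rizzardo and M. Van den Bergh, \emph{A $k$-linear
 triangulated category without an enhancement}, Ann. of Math.
 \textbf{191} (2020), 393--437.

\bibitem{sc} S. Schwede, \emph{The stable homotopy category is rigid},
 Ann. of Math. \textbf{166} (2007), 837--863.

\bibitem{scsh} S. Schwede and B. Shipley, \emph{A uniqueness theorem
 for stable homotopy theory}, Math. Z. \textbf{239} (2002), 803--828.

\end{thebibliography}

\end{document}
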